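\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Scal}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\title{The isodiametric problem for small diameters\\ in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

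\begin{document}
\maketitle

\begin{abstract}
  We determine the sets of largest volume among all sets of a given
  small diameter in a Riemannian manifold of bounded geometry. They
  are smooth bodies of constant width, and in a closed manifold they
  concentrate at the minima of the scalar curvature. Bieberbach's
  inequality, which says that geodesic balls are extremal, holds at
  small scales exactly in D'Atri spaces. In locally symmetric spaces
  we prove it for an explicit range of diameters that depends neither
  on the dimension nor on the rank.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of
dimension $n\geq2$. The isodiametric problem asks for
\begin{equation}
  \label{eq:problem}
  \sup\{\Vol(A) \mid A\subset M \text{ compact and } \diam(A)\leq 2r\}.
\end{equation}
We call a compact set \emph{isodiametric} if it attains this
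supremum. The obvious candidates are the closed geodesic balls
$\CB_r(p)$. In constant curvature they are the solution:
\begin{theorem}
  \label{thm:classical}
  Let $M$ be Euclidean space, hyperbolic space, or the unit sphere,
  with $2r<\pi$ in the last case. Then the isodiametric sets of
  diameter $2r$ are exactly the balls of radius $r$.
\end{theorem}
The Euclidean case is due to Bieberbach~\cite{Bieberbach} and
Urysohn~\cite{Urysohn}. For the other two see Schmidt~\cite{Schmidt}
and B\"or\"oczky and Sagmeister~\cite{BS1}. Quantitative versions were
proved by Maggi, Ponsiglione and Pratelli~\cite{MPP} and
in~\cite{BS2}. In Carnot groups balls need not be
extremal~\cite{Rigot}.

The symmetrization arguments behind Theorem~\ref{thm:classical} are
special to constant curvature. We know of no published description of
the isodiametric sets of a general manifold, or even of the complex
projective plane, however small the diameter. The Riemannian results
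of Mondino and Spadaro~\cite{MS} and of Lai and Sun~\cite{LS} concern
other problems, namely the product of perimeter and radius, and the
diameter of the whole manifold.

The isoperimetric problem for small volumes is much better
understood. By work of Ye~\cite{Ye}, Druet~\cite{Druet} and
Nardulli~\cite{Nardulli}, its solutions in a closed manifold are
perturbed geodesic balls near the maxima of the scalar curvature
$\Scal$. That description starts from the regularity theory for
perimeter minimizers, which does not apply to the nonsmooth two-point
constraint in~\eqref{eq:problem}.

Here we solve~\eqref{eq:problem} for small $r$. We say that $(M,g)$
has \emph{bounded geometry} if its injectivity radius is positive and
each $\nabla^k\Rm$, $k\geq0$, is bounded. A \emph{smooth body of
  constant width $2r$} is a smoothly embedded closed ball of diameter
$2r$ whose boundary has positive principal curvatures, and in which
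every boundary point has distance $2r$ from another one. Let $T_p$ be
the component of $v\mapsto(\nabla_v\Ric)(v,v)$ in the spherical
harmonics of degree three on the unit sphere $S_p\subset T_pM$.
\begin{theorem}
  \label{thm:main}
  Let $(M,g)$ have bounded geometry. Then there are constants
  $r_0,C\in(0,\infty)$ and a smooth family of smooth bodies $K_{p,r}$
  of constant width $2r$, where $p\in M$ and $0<r<r_0$, such that:
  \begin{enumerate}[i)]
  \item For every measurable $A\subset M$ with $\diam(A)\leq2r$ there
    is $p\in M$ with
    \[
      \Vol(A)+\frac{\Vol(A\,\triangle\, K_{p,r})^2}{Cr^n}\leq\Vol(K_{p,r}).
    \]
  \item The isodiametric sets of diameter $2r$ are exactly the
    $K_{p,r}$ for which $p$ maximizes the function
    $p\mapsto\Vol(K_{p,r})$.
  \item We have $\CB_{r-Cr^4}(p)\subset K_{p,r}\subset\CB_{r+Cr^4}(p)$ and
    \[
      \Vol(K_{p,r})=\Vol(\CB_r(p))
      +\frac{r^{n+6}}{576(n+2)}\int_{S_p}T_p^2\dd v+O(r^{n+8}).
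    \]
  \item Every isometry $\phi$ of $M$ maps $K_{p,r}$ to $K_{\phi(p),r}$.
  \end{enumerate}
\end{theorem}
The exponent $2$ in i) is optimal already in Euclidean
space~\cite{MPP}. In a homogeneous space the theorem shows that the
isodiametric set of a given small diameter is unique up to isometry,
and that it is invariant under the isotropy group of its center $p$. In
a closed manifold we can locate this center. Put
\[
  \Theta=\frac{3|\Rm|^2-8|\Ric|^2-5\Scal^2+18\Delta\Scal}{60(n+4)}.
\]
\begin{corollary}
  \label{cor:position}
  Let $M$ be closed and let $r$ be small. If $K_{p,r}$ is
  isodiametric, then
  \[
    \Scal(p)\leq\min_M\Scal+Cr^2
    \quad\text{and}\quad
    |\nabla\Scal(p)+r^2\nabla\Theta(p)|\leq Cr^4.
  \]
  Suppose that $\Scal$ attains its minimum at a single point $p_0$ and
  has non-degenerate Hessian there. Then the isodiametric set of
  diameter $2r$ is unique, its center is
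  $\exp_{p_0}\!\big(-r^2(\nabla^2\Scal)^{-1}\nabla\Theta+O(r^4)\big)$,
  and the boundaries of these sets foliate a punctured neighborhood of
  $p_0$.
\end{corollary}

We can also decide when Bieberbach's inequality holds in its original
form. Let $\theta_p$ be the volume density in normal coordinates at
$p$. We call $M$ a \emph{D'Atri space} if $\theta_p(-x)=\theta_p(x)$
for all $p$ and all $|x|$ below some fixed radius, that is, if the
geodesic symmetries preserve volume. (Allowing the radius to depend on
$p$ gives the same class, since such metrics are analytic.) Symmetric,
naturally reductive, geodesic orbit and harmonic spaces are D'Atri
spaces. See~\cite{KPV} for these facts.
\begin{corollary}
  \label{cor:datri}
  Let $(M,g)$ have bounded geometry and let $0<r<r_0$. Then all balls
  of radius $r$ are isodiametric if and only if
  $\theta_p(-x)=\theta_p(x)$ for all $p\in M$ and $|x|=r$. In this
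  case there are no other isodiametric sets of diameter $2r$. In
  particular, all sufficiently small balls are isodiametric if and
  only if $M$ is a D'Atri space.
\end{corollary}
The radius $r_0$ depends on $n$ and on the bounds for the
geometry. For locally symmetric spaces a second argument gives an
explicit range that is the same in all dimensions.
\begin{theorem}
  \label{thm:symmetric}
  Let $(M,g)$ be locally symmetric, with sectional curvatures in
  $[-1,1]$ and $\inj(M,g)\geq1$. For $0<r\leq\frac1{10}$ the
  isodiametric sets of diameter $2r$ are exactly the balls of radius
  $r$.
\end{theorem}
After scaling, this applies to all Grassmannians, all compact Lie
groups with bi-invariant metrics, and all symmetric spaces of
noncompact type. Some bound on $r$ is needed, as a flat torus with
$2r=\diam(M)$ shows. We do not determine the optimal bound.

Section~\ref{sec:prelim} fixes notation and proves an inequality on
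the round sphere. In section~\ref{sec:support} we introduce support
functions, in terms of which the diameter constraint is linear.
Section~\ref{sec:center} assigns a center to each set of nearly
maximal volume. The bodies $K_{p,r}$ are constructed in
section~\ref{sec:expansion} and compared with arbitrary sets in
section~\ref{sec:comparison}, which proves Theorem~\ref{thm:main}. The
two corollaries follow in section~\ref{sec:corollaries}.
Section~\ref{sec:symmetric} proves Theorem~\ref{thm:symmetric} and is
independent of sections~\ref{sec:support} to~\ref{sec:corollaries}.

\section{Preliminaries}
\label{sec:prelim}
Let $B_\rho\subset\R^n$ be the closed ball of radius $\rho$ about the
origin, $\kappa_n$ the volume of $B_1$, and $S=\partial B_1$. We write
$\sigma$ for the metric of $S$ and $\angle(v,\xi)$ for its distance
function. For functions on $S$, the operators $\nabla$ and $\Delta$
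refer to $\sigma$, and $\|\cdot\|$ is the $L^2$-norm.

\subsection{Rescaled normal coordinates}
Up to section~\ref{sec:corollaries} we assume that $M$ has bounded
geometry. All constants depend only on $n$ and the bounds in that
assumption.

Let $e:\R^n\to T_pM$ be an orthonormal frame and let $g_{ij}$ be the
components of $g$ in the corresponding normal coordinates. For small
$r\in\R$ define a metric on $B_{100}$ by
$g_{e,r}=g_{ij}(rx)\dd x^i\dd x^j$. For $r>0$ it is the pull-back of
$r^{-2}g$ by
\[
  \psi_{e,r}(x)=\exp_p(r\,e(x)).
\]
When we work in this chart, $\dist$, $\diam$, $\Vol$ and the gradient
$D$ refer to $g_{e,r}$. We take $|r|$ so small that $B_5$ is
geodesically convex. For $O\in\mathrm{O}(n)$ we have
\begin{equation}
  \label{eq:equivariance}
  g_{eO,r}=O^*g_{e,r}
  \quad\text{and}\quad
  g_{e,-r}=g_{-e,r}.
\end{equation}

The symbol $O(r^k)$ denotes $r^k$ times a smooth function all of whose
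derivatives are uniformly bounded. This includes derivatives in $r$
and in $e$, the latter taken along the canonical parallelism of the
frame bundle. Thus $g_{e,r}=\delta+O(r^2)$. By Gray~\cite{Gray}, the
volume density $\theta(x)=\theta_p(r\,e(x))$ of $g_{e,r}$ satisfies
\begin{equation}
  \label{eq:theta}
  \tfrac12\big(\theta(x)-\theta(-x)\big)
  =-\tfrac{r^3}{12}(\nabla_x\Ric)(x,x)+O(r^5),
\end{equation}
and
\begin{equation}
  \label{eq:gray}
  \Vol(B_1)=\kappa_n\Big(1-\frac{r^2\Scal(p)+r^4\Theta(p)}{6(n+2)}+O(r^6)\Big).
\end{equation}

\subsection{An inequality on the sphere}
For a Lipschitz function $u$ on $S$ and $t>0$ let
\[
  Q_tu(v)=\min_{\xi\in S}\Big(u(\xi)+\frac{\angle(v,\xi)^2}{2t}\Big),
  \qquad Q_0u=u.
\]
This is the Hopf--Lax formula. The function $Q_tu(v)$ is Lipschitz in
$(t,v)$ and satisfies $\partial_tQ_tu=-\frac12|\nabla Q_tu|^2$ almost
everywhere. As in Bobkov, Gentil and Ledoux~\cite{BGL}, we combine
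this equation with a Poincar\'e inequality.
\begin{lemma}
  \label{lem:hopflax}
  Let $u$ be Lipschitz with $|u|\leq\eps$, and orthogonal to the
  constant and the linear functions. Put $U=Q_{1/2}u$ and
  $E=\int_S(u-U)\dd v$. Then $-\eps\leq U\leq u$ and
  \[
    \max\{\|u\|,\|U\|\}\leq\big(\sqrt{2/n}+2\sqrt{2\eps}\big)\sqrt E.
  \]
\end{lemma}
\begin{proof}
  For $t\leq\frac12$ we have $-\eps\leq U\leq Q_tu\leq u$, and hence
  $\|u-Q_tu\|^2\leq2\eps E$. Since
  $E=\frac12\int_0^{1/2}\|\nabla Q_tu\|^2\dd t$, there is
  $t\in(0,\frac12)$ with $\|\nabla Q_tu\|^2\leq4E$. Let $\Pi$ be the
  orthogonal projection onto the spherical harmonics of degree at
  least two. On them $-\Delta\geq2n$. As $u=\Pi u$, we get
  \[
    \|u\|\leq\|\Pi Q_tu\|+\|u-Q_tu\|\leq\sqrt{4E/(2n)}+\sqrt{2\eps E}.
  \]
  Finally $\|U\|\leq\|u\|+\sqrt{2\eps E}$.
\end{proof}

\section{Support functions}
\label{sec:support}
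In this section we work with the metric $g_{e,r}$, for $|r|$ small.

\subsection{Height functions}
We replace the linear functions of Euclidean space by signed distances
to hyperplanes. Burago and Ivanov~\cite{BI} use functions of this kind
to embed a nearly Euclidean metric isometrically into $L^\infty(S)$.
\begin{lemma}
  \label{lem:height}
  There is a smooth function $b(x,\xi)=x\cdot\xi+O(r^2)$ on
  $B_{10}\times S$ with $b(x,-\xi)=-b(x,\xi)$, $b(t\xi,\xi)=t$ and
  $|Db(\cdot,\xi)|=1$, such that
  \begin{equation}
    \label{eq:dist}
    \dist(x,y)=\max_{\xi\in S}\big(b(x,\xi)-b(y,\xi)\big)
    \quad\text{for all }x,y\in B_5.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\nu_\xi$ be the $g_{e,r}$-unit normal of the hyperplane
  $\xi^\perp$ on the side of $\xi$. For $y\in\xi^\perp$ put
  $N_\xi(y+t\xi)=\exp_y(t\nu_\xi(y))$. Then $N_\xi(z)=z+O(r^2)$ on
  $B_{20}$, so that $N_\xi$ is an embedding whose image contains
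  $B_{10}$. Define $b(x,\xi)=N_\xi^{-1}(x)\cdot\xi$. This is odd in
  $\xi$ because $N_{-\xi}=N_\xi$. Lines through the origin are
  geodesics, so $b(t\xi,\xi)=t$. The Gauss lemma for hypersurfaces
  gives $|Db|=1$, and the gradient lines of $b(\cdot,\xi)$ are
  geodesics.

  Since $B_5$ is convex, the right hand side of~\eqref{eq:dist} is at
  most $\dist(x,y)$. The map $\xi\mapsto Db(y,\xi)$ from $S$ to the
  unit sphere at $y$ is close to the identity, so it has degree one
  and is onto. Hence the segment from $y$ to $x$ is a gradient line of
  $b(\cdot,\xi)$ for some $\xi$. This gives equality.
\end{proof}
In particular $b(x,\xi)\leq|x|$. For a continuous function $w$ on $S$ let
\[
  W(w)=\{x\in B_5\mid b(x,\xi)\leq1+w(\xi)\text{ for all }\xi\in S\}.
\]
If $|w|\leq\delta<1$, then $b(x,\xi)\leq|x|=b(x,x/|x|)$ shows that
\begin{equation}
  \label{eq:inclusion}
  B_{1-\delta}\subset W(w)\subset B_{1+\delta}.
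\end{equation}
For a nonempty set $A\subset B_5$ define the support function
$h_A(\xi)=\sup_{x\in A}b(x,\xi)$ and its odd part
$w_A(\xi)=\frac12(h_A(\xi)-h_A(-\xi))$. Both are Lipschitz.
\begin{lemma}
  \label{lem:linear}
  If $w$ is odd, then $\diam W(w)\leq2$. If $\diam(A)\leq2$, then
  $A\subset W(w_A)$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:dist} we have
  $\diam(A)=\max_\xi(h_A(\xi)+h_A(-\xi))$. For $A=W(w)$ this is at
  most $2$, since $h_A\leq1+w$. Conversely, $\diam(A)\leq2$ implies
  $h_A\leq1+w_A$.
\end{proof}

\subsection{Smooth bodies of constant width}
\label{sec:smooth}
For $v\in S$ the map $x\mapsto b(x,v)v+\nabla_\xi b(x,v)$ equals
$x+O(r^2)$. Let $Z_v(y)=y+O(r^2)$ be its inverse, defined on
$B_3$. For $0\leq t\leq3$ the function $b(tv,\cdot)$ attains its
maximum $t$ at $v$, and therefore $Z_v(tv)=tv$.

Let $w$ be smooth and odd, with $\|w\|_{C^3}\leq\eps$ and
$|r|\leq\eps$ for a small $\eps$. For $v\in S$ and $|s|\leq\frac12$ put
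\[
  X(v,s)=Z_v\big((1+s+w(v))v+\nabla w(v)\big).
\]
This means that
\begin{equation}
  \label{eq:X}
  b(X(v,s),v)=1+s+w(v)
  \quad\text{and}\quad
  \nabla_\xi b(X(v,s),v)=\nabla w(v).
\end{equation}
The map $X$ is within $C\eps$ of $(1+s)v$ in $C^2$. So it is an
embedding whose image contains $\{\frac34\leq|x|\leq\frac54\}$. The
volume element is $J(v,s)\dd v\dd s$ in these coordinates, where
\begin{equation}
  \label{eq:J}
  \|J-(1+s)^{n-1}\|_{C^1}\leq C\eps.
\end{equation}
We write $a_w(v)=J(v,0)$. This is a smooth function of $e$, $r$, $v$
and the $2$-jet of $w$ at $v$, and
\begin{equation}
  \label{eq:a}
  a_w=\det\big(\nabla^2w+(1+w)\sigma\big)+O(r^2),
  \qquad a_0=\theta|_S.
\end{equation}
The second identity holds because $X=(1+s)v$ when $w=0$.
\begin{lemma}
  \label{lem:smooth}
  If $\eps$ is small enough, then
  $q(v,s,\xi)=1+s+w(\xi)-b(X(v,s),\xi)$ satisfies
  \begin{equation}
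    \label{eq:q}
    0\leq q(v,s,\xi)\leq\angle(v,\xi)^2.
  \end{equation}
  The point $X(v,s)$ lies in $W(w)$ if and only if $s\leq0$. The set
  $W(w)$ is a smooth body of constant width $2$, and for $|t|\leq1$
  \begin{equation}
    \label{eq:variation}
    \frac{\mathrm{d}}{\mathrm{d}t}\Vol W(tw)=\int_Sa_{tw}\,w\dd v.
  \end{equation}
\end{lemma}
\begin{proof}
  As a function of $\xi$, the difference $q-(1+s)(1-v\cdot\xi)$ has
  $C^2$-norm at most $C\eps$. By~\eqref{eq:X} it vanishes at $\xi=v$
  together with its gradient. Its absolute value is therefore at most
  $C\eps\varphi^2$, where $\varphi=\angle(v,\xi)$. Since
  $\pi^{-2}\varphi^2\leq(1+s)(1-\cos\varphi)\leq\frac34\varphi^2$, we
  obtain~\eqref{eq:q}.

  By definition $X(v,s)\in W(w)$ if and only if $s\leq q(v,s,\xi)$ for
  all $\xi$, that is, if and only if $s\leq0$. Together
  with~\eqref{eq:inclusion} this shows that $W(w)$ is the smooth ball
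  bounded by $X(S,0)$. The points $x=X(v,0)$ and $y=X(-v,0)$ satisfy
  $b(x,v)-b(y,v)=2$. By~\eqref{eq:dist} and Lemma~\ref{lem:linear}
  their distance is $2$, and $W(w)$ lies in the geodesic ball of radius
  $2$ about $y$. In particular the principal curvatures at $x$ are
  positive.

  The maximum of $b(\cdot,v)$ on $W(w)$ is attained at $x$, so
  $Db(x,v)$ is the outer unit normal. By~\eqref{eq:X} the normal
  component of $\partial_sX$ is $1$. Hence $a_w\dd v$ is the area
  element of the boundary. Replace $w$ by $tw$ in~\eqref{eq:X} and
  differentiate in $t$. This shows that $\partial W(tw)$ moves with
  normal velocity $w$, which is~\eqref{eq:variation}.
\end{proof}

\section{A geometric Steiner point}
\label{sec:center}
Lemma~\ref{lem:hopflax} requires the linear part of the support
function to vanish. We arrange this by the choice of the origin.
Normal coordinates centered at a center of mass of the unknown surface
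serve a similar purpose in~\cite{Nardulli} and in
Metzger~\cite{Metzger}, where the cancellation of odd terms gives the
bound $|\nabla\Scal|\leq Cr^2$ for surfaces of Willmore type. The
center suited to our problem is an analogue of the Steiner point of a
convex body.
\begin{lemma}
  \label{lem:center}
  For every $\delta>0$ there are $\eta,r_1>0$ such that the following
  holds for $0<r<r_1$. If $A\subset M$ is measurable,
  $\diam(A)\leq2r$ and $\Vol(A)\geq(1-\eta)\kappa_nr^n$, then there is
  a frame $e$ at some point $p$ such that in the chart $\psi_{e,r}$
  \[
    A\subset B_5,\qquad |w_A|\leq\delta,
    \qquad\text{and}\qquad\int_Sw_A(\xi)\,\xi\dd\xi=0.
  \]
\end{lemma}
\begin{proof}
  We may assume $\delta\leq\frac14$. Put $\delta'=\delta/(2n+2)$. Take
  a frame $e_0$ at a point of $A$. In the chart $\psi_{e_0,r}$ the set
  $A$ lies in $B_2$, has Euclidean diameter at most $2+Cr^2$, and has
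  Lebesgue measure at least $(1-\eta-Cr^2)\kappa_n$. By Blaschke's
  selection theorem and the Euclidean case of
  Theorem~\ref{thm:classical}, its Euclidean convex hull is Hausdorff
  close to a unit ball if $\eta$ and $r_1$ are small. So we can assume
  that for some $z\in\R^n$
  \[
    \big|\sup_{x\in A}x\cdot\xi-1-z\cdot\xi\big|\leq\delta'
    \quad\text{for all }\xi\in S.
  \]
  Since $0\in A$, we have $|z|\leq1+\delta'$.

  For $y\in B_2$ let $e_y$ be the frame at $\psi_{e_0,r}(y)$ obtained
  from $e_0$ by radial parallel transport. Then
  $\psi_{e_y,r}^{-1}\circ\psi_{e_0,r}(x)=x-y+O(r^2)$, and $A\subset B_4$
  in the chart $\psi_{e_y,r}$. Let $w_y$ be the function $w_A$ computed
  in that chart. It depends continuously on $y$, and for small $r_1$
  \[
    |w_y(\xi)-(z-y)\cdot\xi|\leq2\delta'.
  \]
  Hence the vector $c(y)=\kappa_n^{-1}\int_Sw_y(\xi)\,\xi\dd\xi$
  satisfies $|c(y)-(z-y)|\leq2n\delta'$. The map $y\mapsto y+c(y)$ thus
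  sends $B_2$ into itself and has a fixed point by Brouwer's
  theorem. There $c(y)=0$ and $|z-y|\leq2n\delta'$, so that
  $|w_y|\leq\delta$.
\end{proof}

\section{Construction and expansion of the bodies}
\label{sec:expansion}
By~\eqref{eq:variation}, a critical point of the volume should have
even area density $a_w$. We solve this equation up to a linear
function, by a Lyapunov--Schmidt reduction as in~\cite{Ye,Nardulli}. Let
$P$ be the orthogonal projection of $L^2(S)$ onto the odd functions
that are orthogonal to the linear ones.
\begin{proposition}
  \label{prop:construction}
  For small $|r|$ there are smooth functions $w=w_{e,r}$ with $Pw=w$
  and $Pa_w=0$. They satisfy
  \begin{equation}
    \label{eq:w}
    w=-\frac{r^3}{24(n+2)}T_p+O(r^5),
  \end{equation}
  and $w=0$ whenever $\theta|_S$ is even. The number
  $F(p,r)=\Vol W(w)$ does not depend on the frame at $p$, and
  \begin{equation}
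    \label{eq:F}
    F(p,r)=\Vol(B_1)+\frac{r^6}{576(n+2)}\int_ST_p^2\dd v+O(r^8).
  \end{equation}
\end{proposition}
\begin{proof}
  Fix $\alpha\in(0,1)$ and let $\CX^k=P(C^{k,\alpha}(S))$. The map
  $(e,r,w)\mapsto Pa_w\in\CX^1$ is defined for small $r$ and small
  $w\in\CX^3$. It is smooth with uniformly bounded derivatives.
  By~\eqref{eq:a} it vanishes at $r=0$, $w=0$, and its derivative in
  $w$ there is $\Delta+n-1$. The kernel of this operator on $S$
  consists of the linear functions, so it is an isomorphism from
  $\CX^3$ to $\CX^1$. The implicit function theorem gives a unique
  small solution $w_{e,r}$ for $|r|$ below a uniform bound. It depends
  smoothly on $(e,r)$.

  The equation says that $a_w(v)-a_w(-v)$ is a linear function. As $w$
  is odd, this difference depends only on the $2$-jet of $w$ at
  $v$. It is a second order operator whose linearization is close to
  $2(\Delta+n-1)$, so it is elliptic. Schauder theory shows that $w$
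  and its derivatives in $(e,r)$ are smooth, with uniform bounds.

  If $\theta|_S$ is even, then $Pa_0=0$, and $w=0$ by
  uniqueness. Uniqueness and~\eqref{eq:equivariance} also give
  \begin{equation}
    \label{eq:w-equivariance}
    w_{eO,r}=w_{e,r}\circ O
    \quad\text{and}\quad
    w_{e,-r}=-w_{e,r}.
  \end{equation}
  In particular $F$ is independent of the frame. By~\eqref{eq:theta}
  we have $Pa_0=-\frac{r^3}{12}T_p+O(r^5)$, so that $w=O(r^3)$. For
  $t\in[0,1]$ it follows from~\eqref{eq:a} that
  \[
    Pa_{tw}=-\tfrac{r^3}{12}T_p+t(\Delta+n-1)w+O(r^5).
  \]
  This vanishes for $t=1$. Since $(\Delta+n-1)T_p=-2(n+2)T_p$, we
  obtain~\eqref{eq:w} and $Pa_{tw}=-(1-t)\frac{r^3}{12}T_p+O(r^5)$.
  Finally $W(0)=B_1$, and~\eqref{eq:variation} gives
  \[
    F(p,r)-\Vol(B_1)=\int_0^1\!\!\int_Sw\,Pa_{tw}\dd v\dd t.
  \]
  Inserting the two expansions yields~\eqref{eq:F}.
\end{proof}
For small $r>0$ we define
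\[
  K_{p,r}=\psi_{e,r}\big(W(w_{e,r})\big).
\]
By~\eqref{eq:w-equivariance} this set depends only on $p$ and $r$. By
Lemma~\ref{lem:smooth} it is a smooth body of constant width $2r$. Its
volume is $r^nF(p,r)$.

\section{The volume comparison}
\label{sec:comparison}
The following estimate takes the place of a regularity theory. The
competitor only has to be uniformly close to the smooth body.
\begin{proposition}
  \label{prop:comparison}
  There is $\eps>0$ such that the following holds for $|r|\leq\eps$. Let
  $w$ be smooth and odd with $\|w\|_{C^3}\leq\eps$. Let $u$ be Lipschitz
  with $Pu=u$ and $|u|\leq\eps$. Then
  \[
    \Vol W(w+u)\leq\Vol W(w)+\int_Sa_wu\dd v-\tfrac14\|u\|^2
  \]
  and $\Vol\big(W(w+u)\setminus W(w)\big)\leq C\|u\|$.
\end{proposition}
\begin{proof}
  Let $X$, $J$ and $q$ be associated with $w$ as in
  section~\ref{sec:smooth}, and let $U$ and $E$ be as in
  Lemma~\ref{lem:hopflax}. By~\eqref{eq:inclusion} the sets $W(w)$ and
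  $W(w+u)$ agree outside the image of $X$. If $X(v,s)\in W(w+u)$, then
  by~\eqref{eq:q}
  \[
    s\leq\min_{\xi\in S}\big(u(\xi)+q(v,s,\xi)\big)\leq U(v).
  \]
  Since $U\leq u$, the second claim follows. For the first we
  use~\eqref{eq:J} and $|U|\leq\eps$ to get
  \begin{align*}
    \Vol W(w+u)-\Vol W(w)
    &\leq\int_S\int_0^{U(v)}J(v,s)\dd s\dd v\\
    &\leq\int_Sa_wU\dd v+\big(\tfrac{n-1}2+C\eps\big)\|U\|^2.
  \end{align*}
  As $u-U\geq0$ and $a_w\geq1-C\eps$, we have
  $\int_Sa_wU\dd v\leq\int_Sa_wu\dd v-(1-C\eps)E$. By
  Lemma~\ref{lem:hopflax}, both $\|U\|^2$ and $\|u\|^2$ are at most
  $(\frac2n+C\sqrt\eps)E$. Therefore
  \begin{align*}
    \Vol W(w+u)-\Vol W(w)-\int_Sa_wu\dd v
    &\leq-\big(\tfrac1n-C\sqrt\eps\big)E\\
    &\leq-\big(\tfrac12-C\sqrt\eps\big)\|u\|^2.
  \end{align*}
  It remains to choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
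  Part iii) follows from~\eqref{eq:inclusion}, \eqref{eq:w}
  and~\eqref{eq:F}. Part iv) holds because the construction depends
  only on the metric $g_{e,r}$.

  For i), take $\eps$ from Proposition~\ref{prop:comparison}, and take
  $\eta$ and $r_1$ from Lemma~\ref{lem:center} with $\delta=\eps/2$.
  Choose $r_0\leq\min\{r_1,\eps\}$ so small that
  $\|w_{e,r}\|_{C^3}\leq\eps/2$ and $F\geq(1-\eta/2)\kappa_n$ for
  $0<r<r_0$. If $\Vol(A)<(1-\eta)\kappa_nr^n$, then i) holds for every
  $p$ once $C$ is large.

  Otherwise we work in the chart given by Lemma~\ref{lem:center}. Put
  $w=w_{e,r}$, $K=W(w)$ and $u=w_A-w$. Then $Pu=u$ and $|u|\leq\eps$,
  and $A\subset W(w+u)$ by Lemma~\ref{lem:linear}. Moreover
  $\int_Sa_wu\dd v=\int_S(Pa_w)u\dd v=0$. Hence
  Proposition~\ref{prop:comparison} gives
  \begin{equation}
    \label{eq:deficit}
    d:=\Vol(K)-\Vol(A)\geq\tfrac14\|u\|^2
  \end{equation}
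  and
  \[
    \Vol(A\,\triangle\,K)=2\Vol(A\setminus K)+d\leq C\|u\|+d\leq C\sqrt d.
  \]
  Scaling back proves i).

  If $A$ is isodiametric, then $\Vol(A)\geq\Vol(K_{p',r})$ for all
  $p'\in M$. So we are in the second case, and $d\leq0$.
  By~\eqref{eq:deficit} we get $u=0$ and $d=0$. Thus $A$ is a closed
  subset of $K$ of full measure, which means that $A=K_{p,r}$, and $p$
  maximizes $F(\cdot,r)$. Conversely, if $p$ maximizes $F(\cdot,r)$,
  then $K_{p,r}$ is isodiametric by~i). This proves ii).
\end{proof}

\section{The proofs of Corollaries~\ref{cor:position} and~\ref{cor:datri}}
\label{sec:corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:position}]
  By~\eqref{eq:gray} and~\eqref{eq:F},
  \[
    G(p,r):=\frac{6(n+2)}{r^2}\Big(1-\frac{F(p,r)}{\kappa_n}\Big)
    =\Scal(p)+r^2\Theta(p)+O(r^4),
  \]
  and this expansion may be differentiated in $p$. The centers of the
  isodiametric sets are the minimum points of $G(\cdot,r)$. This gives
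  the two estimates.

  Under the additional assumption these minimum points tend to $p_0$
  as $r\to0$. By the implicit function theorem, $G(\cdot,r)$ has
  exactly one critical point $p_r$ near $p_0$. It depends smoothly on
  $r$ and has the stated expansion. In normal coordinates at $p_0$ the
  boundary of $K_{p_r,r}$ is therefore parametrized by a smooth map
  $(v,r)\mapsto rv+O(r^2)$. In polar coordinates this map reads
  $(v,r)\mapsto(v+O(r),r+O(r^2))$. It is a diffeomorphism near
  $S\times\{0\}$, and so the boundaries form a foliation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:datri}]
  Suppose that $\CB_r(p)$ is isodiametric, and let $w$ be smooth and
  odd. By Lemma~\ref{lem:linear} the function $t\mapsto\Vol W(tw)$ has a
  maximum at $t=0$. So~\eqref{eq:a} and~\eqref{eq:variation} give
  $\int_S\theta w\dd v=0$. Hence $\theta|_S$ is even.

  Conversely, let $\theta|_S$ be even for every $p$. Then
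  $K_{p,r}=\CB_r(p)$ by Proposition~\ref{prop:construction}. If $p$
  moves with velocity $Y$, then by the first variation of arc length
  $\partial\CB_r(p)$ has normal velocity $g(Y,v)$ at $\exp_p(rv)$. The
  derivative of $\Vol(\CB_r(p))$ is thus
  \[
    r^{n-1}\int_{S_p}g(Y,v)\,\theta_p(rv)\dd v=0.
  \]
  So all balls of radius $r$ have the same volume, and the claim
  follows from Theorem~\ref{thm:main}~ii).
\end{proof}

\begin{remark}
  Seven of the eight Thurston geometries are symmetric or naturally
  reductive, so their small balls are isodiametric. The eighth is
  $\mathrm{Sol}$, with
  $g=\mathrm{e}^{2z}\mathrm{d}x^2+\mathrm{e}^{-2z}\mathrm{d}y^2+\mathrm{d}z^2$.
  Here $\Ric=-2\dd z^2$, and $T_p=-4v_3(v_1^2-v_2^2)$ in the
  normalized coordinate frame. The isodiametric sets therefore exceed
  the balls in volume by $\frac{4\pi}{4725}r^9+O(r^{11})$.
\end{remark}

\section{The proof of Theorem~\ref{thm:symmetric}}
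\label{sec:symmetric}
To obtain constants that do not depend on $n$, we replace the
compactness argument and Lemma~\ref{lem:hopflax} by the
Blaschke--Santal\'o inequality. In this section $m=n-1$, and $\mu_0$
is the uniform probability measure on $S$.

\subsection{Two lemmas on the sphere}
The first lemma is a form of Lutwak's inequality for star bodies. We
derive it as in Lehec~\cite{Lehec}.
\begin{lemma}
  \label{lem:santalo}
  Let $R\geq0$ be continuous on $S$. Suppose that
  $R(v)R(-v')\,v\cdot v'\leq1$ for all $v,v'\in S$ and that
  $\int R(v)^{n+1}v\dd\mu_0=0$. Then $\int R^n\dd\mu_0\leq1$.
\end{lemma}
\begin{proof}
  By \cite[Theorem~2]{Lehec}, if $f_1,f_2\geq0$ are Borel functions on
  $\R^n$ with $f_1(x)f_2(y)\leq\mathrm{e}^{-x\cdot y}$ and $f_1$ has
  its barycenter at $0$, then $\int f_1\int f_2\leq(2\pi)^n$. Assume
  $R\not\equiv0$. Put $f_1(tv)=\exp(-t^2/(2R(v)^2))$ where $t>0$ and
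  $R(v)>0$, and $f_1=0$ elsewhere. Let $f_2(y)=f_1(-y)$. Both
  hypotheses hold, the first by the inequality between the arithmetic
  and geometric means. Each integral equals
  $(2\pi)^{n/2}\int R^n\dd\mu_0$.
\end{proof}
The volume density is removed by the heat flow map of Kim and
Milman~\cite{KM}. On spheres this map was estimated by Fathi,
Mikulincer and Shenfeld~\cite{FMS}, whose bound is independent of the
dimension when $|\nabla f|$ is of order $\sqrt m$. We need gradients
of order $m$, and use a Hessian bound in exchange.
\begin{lemma}
  \label{lem:transport}
  Let $m\geq2$ and $0<\eps\leq\frac1{100}$. Let $f$ be smooth and even
  on $S$, with $|\nabla f|\leq\eps m$ and $\nabla^2f\leq\eps m\,\sigma$.
  Let $\mu$ be the probability measure proportional to
  $\mathrm{e}^f\mu_0$. Then there is an odd,
  $\mathrm{e}^{6\eps}$-Lipschitz map $\Phi:S\to S$ with
  $\Phi_*\mu_0=\mu$ and $\angle(\Phi(v),v)\leq2\eps$.
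\end{lemma}
\begin{proof}
  Let $\mathrm{e}^u$ solve the heat equation with $u(\cdot,0)=f$, so
  that $\partial_tu=\Delta u+|\nabla u|^2$. Put $H=\nabla^2u$ and
  $L=\partial_t-\Delta-2\nabla_{\nabla u}$. Commuting derivatives on
  the unit sphere gives
  \begin{align*}
    L|\nabla u|^2&=-2|H|^2-2(m-1)|\nabla u|^2,\\
    LH&=-2mH+2(\tr H)\sigma+2H^2
        +2\big(|\nabla u|^2\sigma-\mathrm{d}u\otimes\mathrm{d}u\big).
  \end{align*}
  Let $y(t)=\eps m\,\mathrm{e}^{-mt/2}$. As $2(m-1)\geq m$, the maximum
  principle gives $|\nabla u|\leq y$.

  We claim that $Y=H+y^{-1}|\nabla u|^2\sigma$ satisfies $Y<3y\sigma$.
  This is true at $t=0$. If it fails, there are a first time, a point,
  and a unit vector $\zeta$ with $Y(\zeta,\zeta)=3y$. There
  \[
    (LY)(\zeta,\zeta)\geq3y'=-\tfrac32my,
  \]
  and $\zeta$ is an eigenvector of $H$ with eigenvalue
  $\lambda\in[2y,3y]$. On the other hand
  $2\tr H-2|H|^2/y\leq\frac12my$ by Cauchy--Schwarz. Using also
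  $\frac m2\leq2(m-1)$ and $y\leq\eps m$, we find
  \begin{align*}
    (LY)(\zeta,\zeta)
    &\leq-2m\lambda+2\lambda^2+\tfrac12my+2|\nabla u|^2
      +\big(\tfrac m2-2(m-1)\big)y^{-1}|\nabla u|^2\\
    &\leq\big(-\tfrac72+20\eps\big)my.
  \end{align*}
  This is a contradiction. Hence $H\leq3y\sigma$ for all $t$.

  Let $\Psi_t$ be the flow of the time dependent vector field
  $-\nabla u$. By the continuity equation it pushes $\mathrm{e}^f\mu_0$
  forward to $\mathrm{e}^{u(\cdot,t)}\mu_0$. It is odd because $u$ is
  even. For a tangent vector $\zeta\neq0$ we have
  $\partial_t\log|\mathrm{d}\Psi_t\zeta|\geq-3y$. Since
  $\int_0^\infty y\dd t=2\eps$, the maps $\Psi_t^{-1}$ are
  $\mathrm{e}^{6\eps}$-Lipschitz and move points by at most $2\eps$. As
  $t\to\infty$ the function $\mathrm{e}^u$ converges uniformly to a
  constant. So we can take for $\Phi$ the uniform limit of
  $\Psi_t^{-1}$ along a suitable sequence $t\to\infty$.
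\end{proof}

\subsection{The volume density}
From now on $M$ and $r$ are as in Theorem~\ref{thm:symmetric}. Since
$\nabla\Rm=0$, the density $\theta_p$ is the same function $\theta$ on
$\R^n$ in any two frames related by parallel transport. In particular
all balls of radius $r$ have the same volume $V$. With the Jacobi
operator $J_x=\Rm(\cdot,x)x$, solving the Jacobi equation gives
\[
  \log\theta(x)=\log\det\frac{\sin\sqrt{J_x}}{\sqrt{J_x}}
  =-\sum_{k\geq1}c_k\tr J_x^k,
  \qquad
  0<c_k=\frac{\zeta(2k)}{k\pi^{2k}}\leq\frac16.
\]
Along a great circle of $S$ the function $\tr J_v^k$ is a
trigonometric polynomial of degree at most $2k$, bounded in absolute
value by $m$. By Bernstein's inequality its first two derivatives are
bounded by $4k^2m$. Summing over $k$, we see that the even function
$f(v)=\log\theta(rv)$ satisfies $|\nabla f|\leq r^2m$ and
$\nabla^2f\leq r^2m\,\sigma$. Let $\mu$ and $\Phi$ be given by
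Lemma~\ref{lem:transport} with $\eps=\frac1{100}$. If $n=2$, then $f$
is constant, and we take $\mu=\mu_0$ and $\Phi=\mathrm{id}$.

The series also gives $|\partial_t\log\theta(tv)|\leq mt$ for
$0<t\leq\frac15$. Put $N=\frac32n$ and
\[
  j(v,t)=\frac{t^m\,\theta(tv)}{\cos t\,\sin^{N-1}t}.
\]
For $0<t\leq\frac15$ we have $\tan t\leq2t$ and $\cot t\geq t^{-1}-t$,
and hence
\begin{equation}
  \label{eq:j}
  \partial_t\log j\leq-\frac{n}{2t}+\frac{5nt}{2}<0.
\end{equation}

\subsection{Radial functions}
Let $A$ be compact with $\diam(A)\leq2r$ and $\Vol(A)\geq V$. We have
to show that $A$ is a ball of radius $r$. A closed subset of a ball
with full measure is the whole ball. By Zorn's lemma we may therefore
assume that $A$ is maximal under inclusion among the sets of diameter
at most $2r$. Then
\[
  A=\bigcap_{x\in A}\CB_{2r}(x).
\]
Consequently every $p\in\partial A$ has distance $2r$ from some point
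of $A$. Balls of radius $2r$ are strongly convex, and $\dist(x,\cdot)^2$
is uniformly strictly convex on $\CB_{2r}(x)$. So $A$ is convex, and
the interior points of any nonconstant segment in $A$ are interior
points of $A$.

Fix an interior point $o$ of $A$. For $p\in A$ identify $T_pM$ with
$T_oM=\R^n$ by parallel transport along the segment from $o$ to
$p$. Define
\[
  t_p(v)=\max\{t\in[0,2r]\mid\exp_p(tv)\in A\}
  \quad\text{and}\quad
  \rho_p(v)=\frac{\sin t_p(v)}{\sin r}.
\]
The function $t_p(v)$ is upper semicontinuous on $A\times S$ because
$A$ is closed. It is lower semicontinuous because $\exp_p(tv)$ is an
interior point for $0<t<t_p(v)$. In particular $t_o$ is continuous and
positive, so that $A$ is homeomorphic to $B_1$.
\begin{lemma}
  \label{lem:radial}
  Let $p\in A$.
  \begin{enumerate}[i)]
  \item For $v,v'\in S$ we have
    $\rho_p(v)\rho_p(-v')\cos^2\big(\frac12\angle(v,v')\big)\leq1$.
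  \item If $p\in\partial A$, then there is $\nu\in S$ with
    $\rho_p(v)\leq5\max\{v\cdot\nu,0\}$ for all $v\in S$.
  \item We have $\int\rho_p^N\dd\mu\geq1$, and equality implies
    $A=\CB_r(p)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a,a'\in[0,2r]$ and suppose that $\exp_p(av)$ and $\exp_p(a'\xi)$
  lie in $A$. The curvature is at most $1$, so by Rauch's theorem their
  distance is at least that of the corresponding points on the unit
  sphere. Thus
  \begin{equation}
    \label{eq:hinge}
    \cos2r\leq\cos a\cos a'+(v\cdot\xi)\sin a\sin a'.
  \end{equation}
  For $\xi=-v'$ the right hand side is at most
  $1-2\sin a\sin a'\cos^2(\frac12\angle(v,v'))$. This gives~i).

  For ii) choose $\nu$ with $\exp_p(2r\nu)\in A$. If $a=t_p(v)>0$,
  then~\eqref{eq:hinge} with $a'=2r$ and $\xi=\nu$ reads
  $\tan\frac a2\leq(v\cdot\nu)\tan2r$. Now use
  $\sin a\leq2\tan\frac a2$ and $2\tan2r\leq5\sin r$.

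  For iii) we use that $j$ is strictly decreasing in $t$,
  by~\eqref{eq:j}. Whether $t_p(v)$ is larger or smaller than $r$, it
  follows that
  \[
    \int_r^{t_p(v)}t^m\theta(tv)\dd t
    \leq j(v,r)\,\frac{\sin^Nt_p(v)-\sin^Nr}{N},
  \]
  with equality only if $t_p(v)=r$. The integral of the left hand side
  over $S$ is $\Vol(A)-V\geq0$. Since $j(v,r)$ is a constant multiple of
  $\mathrm{e}^{f(v)}$, the integral of the right hand side is a positive
  multiple of $\int\rho_p^N\dd\mu-1$.
\end{proof}

\subsection{The choice of the center}
Put $R_p=(\rho_p\circ\Phi)^{3/2}$. By Lemma~\ref{lem:radial}~iii),
\begin{equation}
  \label{eq:lower}
  \int R_p^n\dd\mu_0=\int\rho_p^N\dd\mu\geq1
  \quad\text{for all }p\in A.
\end{equation}
We check that $R_p$ satisfies the first hypothesis of
Lemma~\ref{lem:santalo}. Only the case
$\varphi=\angle(v,v')<\frac\pi2$ matters. The map $\Phi$ is odd and
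$\Lambda$-Lipschitz with $\Lambda^2=\mathrm{e}^{0.12}<\frac43$. The
function $-x^{-2}\log\cos x$ increases on $(0,\frac\pi2)$. So
Lemma~\ref{lem:radial}~i) gives
\[
  R_p(v)R_p(-v')\leq\big(\cos\tfrac{\Lambda\varphi}2\big)^{-3}
  \leq(\cos\varphi)^{-3\Lambda^2/4}\leq(\cos\varphi)^{-1}.
\]

It remains to find a zero of the continuous map
\[
  c:A\to\R^n,\qquad c(p)=\int R_p(v)^{n+1}\,v\dd\mu_0.
\]
Let $p\in\partial A$ and take $\nu$ from Lemma~\ref{lem:radial}~ii).
Where $v\cdot\nu\leq\frac1{20}$ we have $\Phi(v)\cdot\nu\leq0.07$, and
hence $R_p^{n+1}\leq0.35^{9/2}<\frac1{100}$. By~\eqref{eq:lower} and
Jensen's inequality, $\int R_p^{n+1}\dd\mu_0\geq1$. Therefore
\[
  c(p)\cdot\nu\geq\tfrac1{20}\cdot\tfrac{99}{100}-\tfrac1{100}>0.
\]
Write $p=\exp_o(tv)$ with $0<t\leq2r$. Then $o=\exp_p(-tv)$, so
$\rho_p(-v)>0$ and $v\cdot\nu<0$. Thus $c(p)$ is not a positive
multiple of $v$. If $c$ had no zero, then with $\hat c=c/|c|$ the map
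\[
  A\to\partial A,\qquad p\mapsto\exp_o\big(t_o(\hat c(p))\,\hat c(p)\big)
\]
would be continuous and have no fixed point. This contradicts
Brouwer's theorem.

At a zero $p$ of $c$, Lemma~\ref{lem:santalo} shows that equality
holds in~\eqref{eq:lower}. By Lemma~\ref{lem:radial}~iii) we get
$A=\CB_r(p)$, and Theorem~\ref{thm:symmetric} is proved.

\begin{thebibliography}{99}
\bibitem{Bieberbach} L.~Bieberbach. \"Uber eine Extremaleigenschaft des
  Kreises. \emph{Jahresber. Deutsch. Math.-Verein.}, 24:247--250, 1915.

\bibitem{BGL} S.~G. Bobkov, I.~Gentil, and M.~Ledoux.
  Hypercontractivity of Hamilton--Jacobi equations.
  \emph{J. Math. Pures Appl.}, 80:669--696, 2001.

\bibitem{BS1} K.~J. B\"or\"oczky and \'A.~Sagmeister. The isodiametric
  problem on the sphere and in the hyperbolic space. arXiv:1812.09753.

\bibitem{BS2} K.~J. B\"or\"oczky and \'A.~Sagmeister. Stability of the
  isodiametric problem on the sphere and in the hyperbolic space.
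  arXiv:2207.03043.

\bibitem{BI} D.~Burago and S.~Ivanov. Boundary rigidity and filling
  volume minimality of metrics close to a flat one.
  \emph{Ann. of Math.}, 171:1183--1211, 2010.

\bibitem{Druet} O.~Druet. Sharp local isoperimetric inequalities
  involving the scalar curvature.
  \emph{Proc. Amer. Math. Soc.}, 130:2351--2361, 2002.

\bibitem{FMS} M.~Fathi, D.~Mikulincer, and Y.~Shenfeld. Transportation
  onto log-Lipschitz perturbations. arXiv:2305.03786.

\bibitem{Gray} A.~Gray. The volume of a small geodesic ball of a
  Riemannian manifold. \emph{Michigan Math. J.}, 20:329--344, 1973.

\bibitem{KM} Y.-H. Kim and E.~Milman. A generalization of Caffarelli's
  contraction theorem via (reverse) heat flow.
  \emph{Math. Ann.}, 354:827--862, 2012.

\bibitem{KPV} O.~Kowalski, F.~Pr\"ufer, and L.~Vanhecke. D'Atri spaces.
  In \emph{Topics in Geometry}, pages 241--284. Birkh\"auser, 1996.

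\bibitem{LS} M.~Lai and G.~Sun. Isodiametric inequalities via coupled
  geodesic random walks. arXiv:2612.45814.

\bibitem{Lehec} J.~Lehec. A direct proof of the functional Santal\'o
  inequality. \emph{C. R. Math. Acad. Sci. Paris}, 347:55--58, 2009.

\bibitem{MPP} F.~Maggi, M.~Ponsiglione, and A.~Pratelli. Quantitative
  stability in the isodiametric inequality via the isoperimetric
  inequality. \emph{Trans. Amer. Math. Soc.}, 366:1141--1160, 2014.

\bibitem{Metzger} J.~Metzger. Refined position estimates for surfaces
  of Willmore type in Riemannian manifolds. arXiv preprint, 2019.

\bibitem{MS} A.~Mondino and E.~Spadaro. On an
  isoperimetric-isodiametric inequality.
  \emph{Anal. PDE}, 10:95--126, 2017.

\bibitem{Nardulli} S.~Nardulli. The isoperimetric profile of a smooth
  Riemannian manifold for small volumes.
  \emph{Ann. Global Anal. Geom.}, 36:111--131, 2009.

\bibitem{Rigot} S.~Rigot. Isodiametric inequality in Carnot groups.
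  \emph{Ann. Acad. Sci. Fenn. Math.}, 36:245--260, 2011.

\bibitem{Schmidt} E.~Schmidt. Die Brunn-Minkowskische Ungleichung und
  ihr Spiegelbild sowie die isoperimetrische Eigenschaft der Kugel in
  der euklidischen und nichteuklidischen Geometrie I, II.
  \emph{Math. Nachr.}, 1:81--157, 1948, and 2:171--244, 1949.

\bibitem{Urysohn} P.~Urysohn. Mittlere Breite und Volumen der konvexen
  K\"orper im $n$-dimensionalen Raume. \emph{Mat. Sb.}, 31:477--486, 1924.

\bibitem{Ye} R.~Ye. Foliation by constant mean curvature spheres.
  \emph{Pacific J. Math.}, 147:381--396, 1991.
\end{thebibliography}
\end{document}
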